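\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\rk}{\mathrm{rk}}

\title{The projection lattice of a von Neumann algebra is Scott sober if and only if the algebra is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1982, Isbell built a complete lattice whose Scott topology is not sober. His example raised the general problem, recorded by Xu and Zhao, of deciding Scott sobriety for the classical families of lattices. In this paper, we solve that problem for the projection lattices of von Neumann algebras and for the lattices of closed subspaces of Banach spaces. The former are sober exactly when the algebra is finite in the sense of Murray and von Neumann, and the latter exactly when the space has finite dimension. In particular, the lattice of closed subspaces of $\ell^2$ is not sober.

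We also treat the dcpo of effects of a von Neumann algebra. It is always well-filtered, it is sober exactly when the algebra is finite, and it is coherent exactly when the algebra is a direct sum of an abelian algebra and type~I factors. A lemma used for well-filteredness further shows that all meet-continuous $L$-dcpos are well-filtered.

\emph{Keywords}: Scott topology, sobriety, well-filtered dcpos, projection lattices, von Neumann algebras.
\end{abstract}

\section{Introduction}

The Scott topology of a continuous dcpo is sober, so the dcpo can be recovered from its lattice of open sets. Without continuity this may fail. Johnstone~\cite{Joh} found the first non-sober dcpo, and Isbell~\cite{Isb} the first non-sober complete lattice. Xu, Xi and Zhao~\cite{XXZ} derived a non-sober frame from Isbell's lattice, and Miao, Xi, Li and Zhao~\cite{MXLZ} gave a countable distributive example. In the other direction, Xu and Ji~\cite{XJ1} recently proved that countable meet-continuous complete lattices are sober. The counterexamples just listed were all designed for the purpose. In their survey of open problems~\cite{XZ}, Xu and Zhao record the wish for a more natural one, and they describe the general problem as that of deciding whether the members of a classical family of lattices are sober. One of the oldest families of non-distributive complete lattices is that of the projection lattices of von Neumann algebras. It contains the lattice of closed subspaces of a Hilbert space, which is the quantum logic of Birkhoff and von Neumann. For this family the problem reads:
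\begin{center}
\emph{For which von Neumann algebras $M$ is the lattice $\Proj(M)$ of projections sober in the Scott topology?}
\end{center}

The same question arises for the dcpo $E(M)$ of effects, that is, of operators in $M$ between $0$ and $1$. These are the predicates in the operator-algebraic semantics of quantum programs~\cite{Cho}. The closest earlier result that we know is due to Furber~\cite{Fur}, who showed that $E(M)$ is continuous if and only if $M$ is a product of matrix algebras. So the theory of continuous domains gives sobriety only for those algebras. We are not aware of a previous answer even for $M=B(\ell^2)$.

In this paper, we answer the question for all $M$: each of $\Proj(M)$ and $E(M)$ is sober if and only if $M$ is finite. Section~3 contains the positive half. In Section~4, we construct an irreducible Scott closed set without a largest element in the lattice of closed subspaces of any infinite-dimensional Banach space, and we deduce the negative half.

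Complete lattices are well-filtered and coherent in the Scott topology~\cite{XL,JJL}, but $E(M)$ is in general not a lattice. We prove in Section~5 that $E(M)$ is nevertheless always well-filtered. Thus every infinite von Neumann algebra provides a well-filtered dcpo that is not sober; the first dcpo shown to have these two properties was constructed by Kou~\cite{Kou}. In Section~6, we determine when $E(M)$ is coherent. Finally, we apply a lemma of Section~5 to the meet-continuous $L$-dcpos studied by Xu and Ji~\cite{XJ2}, and show that they are all well-filtered.

\section{Preliminaries}

We fix notation here and collect the standard facts that we use. Our references are \cite{GHK} for domain theory and \cite{Tak} for operator algebras. We write $\N=\{0,1,\dots\}$, and $\mathfrak c$ for the cardinality of the continuum.

A \emph{dcpo} is a poset $P$ in which all directed subsets have suprema. Its \emph{Scott closed} subsets are the lower sets that are closed under these suprema. Unless we say otherwise, topological terms applied to a dcpo refer to the Scott topology. In particular, $P\times P$ carries the Scott topology of the product order. A nonempty set $A$ is \emph{irreducible} if any two open sets that meet $A$ have a common point in $A$. The dcpo $P$ is \emph{sober} if every irreducible closed set has the form $\da x$. A Scott-continuous retract of a sober dcpo is sober. We call $P$ \emph{coherent} if the intersection of two compact upper sets is always compact. The \emph{Lawson topology} is generated by the Scott open sets and the sets $P\setminus\ua x$.

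The dcpo $P$ is \emph{well-filtered} if every open set that contains the intersection of a filtered family of compact upper sets contains a member of that family. A closed set is a \emph{$KF$-set}, or Rudin set, if it is minimal among the closed sets that meet all members of some filtered family of nonempty compact upper sets. By~\cite{SXXZ}, $P$ is well-filtered if and only if every closed $KF$-set has the form $\da x$.

Let $M$ be a von Neumann algebra on a Hilbert space $H$. A bounded directed family of self-adjoint elements of $M$ converges strongly to its supremum, and dually for filtered families. Normal positive functionals and the maps $a\mapsto vav^*$ preserve these suprema and infima. Hence $E(M)=\{a\in M:0\le a\le 1\}$ is a dcpo, and the complete lattice $\Proj(M)$ is closed under directed suprema in it. The unit ball of $M$ and the set $E(M)$ are $\sigma$-weakly compact. A convex subset of $M$ has the same closure in the $\sigma$-weak and the $\sigma$-strong topology. \emph{Douglas' lemma}~\cite{Dou} says that if $0\le x\le m$ in $M$, then $x^{1/2}=m^{1/2}c$ for some contraction $c$, which can be taken in $M$.

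The \emph{support} of a normal positive functional $\varphi$ is the least projection $p$ with $\varphi(p)=\varphi(1)$, and $\varphi$ is faithful on $pMp$. The supports of all such functionals form a directed set with supremum $1$. The algebra $M$ is \emph{finite} if $u^*u=1$ implies $uu^*=1$, and \emph{infinite} otherwise. By a \emph{trace} we mean a normal positive functional $\tau$ with $\tau(xy)=\tau(yx)$. A trace has central support and satisfies $\tau(\bigvee_n p_n)\le\sum_n\tau(p_n)$ for projections $p_n$. If $M$ is finite, then the supports of its traces form a directed set with supremum $1$.

We call $M$ \emph{atomic} if it is a direct sum of algebras of the form $B(K)$, with $K$ a Hilbert space, and \emph{diffuse} if it has no minimal nonzero projection. Every von Neumann algebra is the direct sum of an atomic and a diffuse one. Zero summands are allowed throughout.

\section{Finite von Neumann algebras are Scott sober}

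We first relate projections to effects, and then find a candidate for the largest element of an irreducible closed set.

\begin{lemma}\label{retract}
Let $N$ be a $\sigma$-weakly closed $*$-subalgebra of $M$, whose unit $e$ may differ from $1$. Then $\Proj(N)$ is a Scott-continuous retract of both $E(M)$ and $\Proj(M)$.
\end{lemma}
\begin{proof}
The inclusions $\Proj(N)\subseteq\Proj(M)\subseteq E(M)$ are Scott continuous. An effect is below a projection $p$ exactly when its range lies in that of $p$. So for $b\in E(M)$ there is a least $\rho(b)\in\Proj(N)$ with $ebe\le\rho(b)$. For directed $D$ and $p\in\Proj(N)$, we have $\rho(\sup D)\le p$ if and only if $ede\le p$ for all $d\in D$. Thus $\rho$ is Scott continuous, and it fixes $\Proj(N)$ pointwise.
\end{proof}

\begin{lemma}\label{weak}
Every irreducible subset $A$ of $E(M)$ has an upper bound $a\in E(M)$ such that $\varphi(a)=\sup\varphi(A)$ for all normal positive functionals $\varphi$.
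\end{lemma}
\begin{proof}
For $\varepsilon>0$, the set $U_{\varphi,\varepsilon}=\{b\in E(M):\varphi(b)>\sup\varphi(A)-\varepsilon\}$ is Scott open and meets $A$. By irreducibility, the sets $A\cap U_{\varphi,\varepsilon}$ have the finite intersection property. Their $\sigma$-weak closures therefore have a common point $a$, and $\varphi(a)=\sup\varphi(A)$ for all $\varphi$. Since normal positive functionals determine the order, $a$ is an upper bound of $A$.
\end{proof}

The last step of the next proof is the usual argument for the noncommutative Egorov theorem.

\begin{theorem}\label{finite}
If $M$ is finite, then $E(M)$ and $\Proj(M)$ are sober.
\end{theorem}
\begin{proof}
By Lemma~\ref{retract}, it is enough to treat $E(M)$. Let $A$ be irreducible and closed, and take $a$ from Lemma~\ref{weak}. We must show that $a\in A$. The element $a$ is the directed supremum of the elements $az$, where $z$ is the support of a trace $\tau$. So we fix $\tau$ and $z$, and prove $az\in A$.

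Choose $b_n\in A$ with $\tau(a-b_n)\to0$, and write $b_n^{1/2}=a^{1/2}c_n$ with contractions $c_n\in M$. Let $s$ be the range projection of $a$, and put $h_n=sc_nc_n^*s+1-s$. Then $h_n\in E(M)$, $b_n=a^{1/2}h_na^{1/2}$ and $1-h_n=s(1-h_n)$.

\textbf{Claim 1}: $\tau(1-h_n)\to0$.

For $\delta>0$, let $s_\delta$ be the spectral projection of $a$ for the interval $(0,\delta)$. Since $s\le\delta^{-1}a+s_\delta$, the trace property gives
\[
\tau(1-h_n)\le\delta^{-1}\tau(a(1-h_n))+\tau(s_\delta)=\delta^{-1}\tau(a-b_n)+\tau(s_\delta).
\]
The claim follows because $\tau(s_\delta)\to0$ as $\delta\to0$.

\textbf{Claim 2}: $az\in A$.

After passing to a subsequence, we have $\tau(1-h_n)\le4^{-n}$. Let $q_n$ be the spectral projection of $h_n$ for $[1-2^{-n},1]$. Then $(1-2^{-n})q_n\le h_n$ and $1-q_n\le2^n(1-h_n)$. The projections $r_n=z\bigwedge_{k\ge n}q_k$ increase, and
\[
\tau(z-r_n)\le\sum_{k\ge n}\tau(1-q_k)\le2^{1-n}.
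\]
As $\tau$ is faithful on $Mz$, their supremum is $z$. Hence the effects $(1-2^{-n})a^{1/2}r_na^{1/2}$ increase to $az$. The $n$-th of them is below $b_n$, so they all belong to $A$. Therefore $az\in A$.
\end{proof}

\section{Infinite von Neumann algebras are not Scott sober}

Let $X$ be an infinite-dimensional real or complex Banach space, and let $\Sub(X)$ be the complete lattice of its closed linear subspaces. A directed supremum in $\Sub(X)$ is the closure of the union. We define a family $\mathcal A\subseteq\Sub(X)$ without a largest member, and we show that it is Scott closed and irreducible. The result for von Neumann algebras will follow from the case $X=\ell^2$.

\subsection{The definition of the family $\mathcal A$}

Informally, we start with one infinite-dimensional subspace. In each subspace obtained so far we choose many chains of finite-dimensional subspaces with dense union. Over the sum of two suitable members of such chains we place a new infinite-dimensional subspace, and we repeat this through countably many stages.

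The rule that selects the two members is the diagonal pairing of Isbell~\cite{Isb}, in the form displayed in \cite[Example~6.1]{MHJL}. Repeated attachment of one building block, with finite expressions as labels, was used for dcpos in \cite{HGJX,MHJL}. Here the ambient lattice is given in advance, so we have to prevent unwanted directed suprema. Linear independence will do this.

\begin{lemma}\label{many}
Every infinite-dimensional Banach space contains $\mathfrak c$ separable infinite-dimensional closed subspaces whose algebraic sum is direct. In particular, its Hamel dimension is at least $\mathfrak c$.
\end{lemma}
\begin{proof}
By Mazur's theorem \cite[Theorem~1.a.5]{LT}, the space contains a normalized basic sequence, which we index as $(e_{n,j})_{n,j\in\N}$. On its closed span $X_0$, the coordinate functionals $e^*_{n,j}$ are continuous and separate points. For $0<t<1$, put
\[
W_t=\{x\in X_0: e^*_{n,j}(x)=t^je^*_{n,0}(x)\text{ for all }n,j\}.
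\]
This closed subspace contains $\sum_jt^je_{n,j}$ for each $n$, so it has infinite dimension. Suppose that $x_1+\dots+x_r=0$, where $x_l\in W_{t_l}$ and the $t_l$ are distinct. Then $\sum_lt_l^je^*_{n,0}(x_l)=0$ for all $n$ and $j$. Vandermonde matrices are invertible, so $e^*_{n,0}(x_l)=0$ for all $n$ and $l$. Hence every $x_l$ is zero.
\end{proof}

Define sets of formal terms by
\[
I_0=\{*\},\qquad I_{r+1}=I_r\cup\{(p,q,f,k):p,q\in I_r,\ f\in\N^\N,\ k\in\N\},
\]
and let $I=\bigcup_rI_r$. The \emph{rank} $\rk(i)$ is the least $r$ with $i\in I_r$. Thus $p$ and $q$ have smaller rank than $(p,q,f,k)$. Since $|I|=\mathfrak c$, we may write the subspaces of $X$ given by Lemma~\ref{many} as $(W_i)_{i\in I}$. Let $\pi_i$ be the projection of their algebraic direct sum onto $W_i$.

A \emph{left thread} is a triple $(p,q,k)\in I\times I\times\N$, and we say that it lies \emph{at} $p$. A \emph{right thread} is a triple $(p,q,f)\in I\times I\times\N^\N$, and it lies \emph{at} $q$. In both cases, $(p,q)$ is the \emph{pair} of the thread.

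By recursion on $\rk(i)$, we define a finite-dimensional subspace $Z_i$ of $\sum_{\rk(j)<\rk(i)}W_j$, the subspace
\[
V_i=Z_i+W_i,
\]
and vectors $v_{\lambda,n}\in V_i$ for all threads $\lambda$ at $i$ and all $n\in\N$. We write $F_{\lambda,n}$ for the span of $v_{\lambda,0},\dots,v_{\lambda,n}$. First put
\begin{equation}\label{core}
Z_*=\{0\},\qquad Z_{(p,q,f,k)}=F_{(p,q,k),f(k)}+F_{(p,q,f),k}.
\end{equation}
The right side lies in $V_p+V_q$ and has already been defined. The subspace $V_i$ is closed and separable, and $Z_i$ is the kernel of $\pi_i$ on $V_i$. Next choose the vectors at $i$ so that:
\begin{itemize}
\item[(a)] for every thread $\lambda$ at $i$, the set $\{v_{\lambda,n}:n\in\N\}$ is dense in $V_i$;
\item[(b)] the vectors $v_{\lambda,n}$, for all $\lambda$ at $i$ and all $n$, are linearly independent modulo $Z_i$.
\end{itemize}
To do so, fix a base $(O_n)_{n\in\N}$ of nonempty norm-open subsets of $V_i$. Well-order the pairs $(\lambda,n)$ so that each has fewer than $\mathfrak c$ predecessors. At stage $(\lambda,n)$, the span of $Z_i$ and the earlier vectors is a proper subspace of $V_i$, by Lemma~\ref{many}. It cannot contain $O_n$, and we take $v_{\lambda,n}\in O_n$ outside it.

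\begin{definition}
$\mathcal A=\{V\in\Sub(X):V\subseteq V_i\text{ for some }i\in I\}$.
\end{definition}

\subsection{$\mathcal A$ is Scott closed}

\begin{lemma}\label{indep}
\
\begin{enumerate}
\item If $i\ne j$ and $\rk(j)\le\rk(i)$, then $V_i\cap V_j\subseteq Z_i$.
\item The family of all the vectors $v_{\lambda,n}$ is linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i$ and $j$ as in (1), the map $\pi_i$ vanishes on $V_j$. This proves (1). Suppose that a nontrivial finite linear combination of the $v_{\lambda,n}$ is zero. Among the indices at which a thread with a nonzero coefficient lies, take $i$ of maximal rank. Applying $\pi_i$ removes the vectors at the other indices, and what remains contradicts (b).
\end{proof}

\begin{proposition}\label{closed}
$\mathcal A$ is Scott closed and has no largest member.
\end{proposition}
\begin{proof}
By Lemma~\ref{indep}(1), distinct $V_i$ have finite-dimensional intersection. So they are incomparable, and $\mathcal A$ has no largest member.

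The family $\mathcal A$ is a lower set. Let $\mathcal D\subseteq\mathcal A$ be directed, and put $Y=\bigcup\mathcal D$. Every finite subset of $Y$ lies in some $V_i$. Since the $V_i$ are closed, it suffices to prove that $Y$ lies in one of them. Suppose that it does not.

\textbf{Claim 1}: Every finite subset $S$ of $Y$ lies in some $Z_i$.

Choose $i$ with $S\subseteq V_i$, then $y\in Y\setminus V_i$, and then $j$ with $S\cup\{y\}\subseteq V_j$. We have $j\ne i$, so $S$ lies in $Z_i$ or in $Z_j$ by Lemma~\ref{indep}(1).

It follows that each $y\in Y$ is a finite linear combination of the vectors $v_{\lambda,n}$, and this expression is unique by Lemma~\ref{indep}(2). Say that $\lambda$ \emph{occurs} in $y$ if some $v_{\lambda,n}$ has a nonzero coefficient in it. By \eqref{core}, only the threads $(p,q,k)$ and $(p,q,f)$ can occur in a vector of $Z_{(p,q,f,k)}$.

\textbf{Claim 2}: There are $p,q,f,k$ and $y_1,y_2\in Y$ such that $(p,q,f)$ occurs in $y_1$ and $(p,q,k)$ occurs in $y_2$.

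Some thread occurs in a vector of $Y$, because $Y\neq\{0\}$. By Claim~1, applied to two vectors at a time, all such threads have the same pair $(p,q)$. If they were all left threads, then $Y\subseteq V_p$. If they were all right threads, then $Y\subseteq V_q$. Both inclusions are excluded, so threads of both kinds occur.

Now let $y\in Y$. By Claim~1, the set $\{y,y_1,y_2\}$ lies in some $Z_i$, and Claim~2 forces $i=(p,q,f,k)$. Hence $Y\subseteq V_{(p,q,f,k)}$, a contradiction.
\end{proof}

\subsection{$\mathcal A$ is irreducible}

\begin{proposition}\label{irr}
Any two Scott open subsets of $\Sub(X)$ that meet $\mathcal A$ have a common member in $\mathcal A$.
\end{proposition}
\begin{proof}
Let $U$ and $U'$ be such sets. They are upper sets, so $V_p\in U$ and $V_q\in U'$ for some $p,q\in I$. For each $k$, the chain $(F_{(p,q,k),n})_{n\in\N}$ has supremum $V_p$, by (a). Hence there is $f\in\N^\N$ with $F_{(p,q,k),f(k)}\in U$ for all $k$. For this $f$, the chain $(F_{(p,q,f),n})_{n\in\N}$ has supremum $V_q$. So $F_{(p,q,f),k}\in U'$ for some $k$. By \eqref{core}, the subspace $V_{(p,q,f,k)}$ belongs to $U\cap U'$.
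\end{proof}

\begin{theorem}\label{banach}
The lattice of closed subspaces of a Banach space is sober if and only if the space is finite-dimensional.
\end{theorem}
\begin{proof}
In infinite dimension, apply Propositions~\ref{closed} and~\ref{irr}. In finite dimension, every directed family of subspaces has a largest member. The lattice is then algebraic, and so it is sober.
\end{proof}

\subsection{Sobriety characterizes finiteness}

\begin{theorem}\label{main}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is finite;
\item $E(M)$ is sober in the Scott topology;
\item $\Proj(M)$ is sober in the Scott topology.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{finite}, (1) implies (2) and (3). Suppose that $M$ is infinite, and take $u\in M$ with $u^*u=1\ne uu^*$. The elements $u^i(1-uu^*)(u^*)^j$, for $i,j\in\N$, form a system of nonzero matrix units. Their $\sigma$-weakly closed span $N$ is isomorphic to $B(\ell^2)$. So $\Proj(N)\cong\Sub(\ell^2)$, which is not sober by Theorem~\ref{banach}. By Lemma~\ref{retract}, both (2) and (3) fail.
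\end{proof}

\section{The dcpo of effects is always well-filtered}

We show that closed $KF$-sets of effects are convex, and that convexity can replace the missing binary joins. The first lemma is a form of He's result that a closed $KF$-set in a product of two dcpos is a rectangle \cite[Lemma~3.4]{He}. We include the short argument.

\begin{lemma}\label{diag}
Let $A$ be a closed $KF$-set of a dcpo $P$. If a Scott closed set $C\subseteq P\times P$ contains $(a,a)$ for every $a\in A$, then $A\times A\subseteq C$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be a filtered family that witnesses that $A$ is a $KF$-set. For $K\in\mathcal K$, consider the lower set
\[
C_K=\{y\in P:(x,y)\in C\text{ for some }x\in K\cap A\}.
\]
Let $D\subseteq C_K$ be directed. The sets $\{x\in K\cap A:(x,d)\in C\}$, for $d\in D$, form a filtered family of nonempty closed subsets of the compact space $K\cap A$. A common point $x$ satisfies $(x,\sup D)\in C$. So $C_K$ is Scott closed. It contains $K\cap A$, which meets every member of $\mathcal K$. By minimality, $A\subseteq C_K$.

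Now fix $y\in A$. We have just shown that the closed set $\{x\in A:(x,y)\in C\}$ meets every $K\in\mathcal K$. By minimality again, it equals $A$.
\end{proof}

We need some standard inequalities for inverses. If $R$ is positive and invertible and $p$ is a projection in a von Neumann algebra $N$, we write $R^{[p]}$ for the inverse of $pRp$ in $pNp$.

\begin{lemma}\label{inverse}
\
\begin{enumerate}
\item $R^{[p]}$ increases with $p$. If $p$ runs through a directed set with supremum $1$, then $\sup_pR^{[p]}=R^{-1}$.
\item The map $R\mapsto R^{-1}$ is order reversing and convex.
\item $(R+D)^{-1}\ge R^{-1}-R^{-1}DR^{-1}$ for all $D\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ act on $H$. Completing the square gives
\[
\langle R^{[p]}\xi,\xi\rangle=\sup_{\eta\in pH}\bigl(2\,\mathrm{Re}\langle\xi,\eta\rangle-\langle R\eta,\eta\rangle\bigr),
\]
which implies (1) and (2). For (3), apply $(1+t)^{-1}\ge1-t$ to $R^{-1/2}DR^{-1/2}$.
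\end{proof}

\begin{lemma}\label{limit}
Let $\mathcal B$ be a convex lower subset of the positive cone of a von Neumann algebra $N$, closed under suprema of bounded directed sets. Let $\varepsilon>0$, and let $(R_\alpha)$ be a bounded net with $R_\alpha\ge\varepsilon$ and $R_\alpha^{-1}\in\mathcal B$. If $R_\alpha\to R$ $\sigma$-weakly, then $R^{-1}\in\mathcal B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{inverse}(2), the inverse of any convex combination of the $R_\alpha$ lies in $\mathcal B$. So we may assume that $R_\alpha\to R$ $\sigma$-strongly. Let $\varphi$ be a normal positive functional with support $p$. By Lemma~\ref{inverse}(1), it suffices to prove that $R^{[p]}\in\mathcal B$.

Put $S=pRp$ and $S_\alpha=pR_\alpha p$, and take inverses in $pNp$ from now on. Then $S_\alpha^{-1}=R_\alpha^{[p]}\in\mathcal B$. The functional $\psi(x)=\varphi(S^{-1}xS^{-1})$ is normal and positive, so
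\[
\psi(|S_\alpha-S|)^2\le\psi(p)\,\psi\bigl((S_\alpha-S)^2\bigr)\longrightarrow0.
\]
Choose indices $\alpha_n$ such that $D_n=|S_{\alpha_n}-S|$ satisfies $\psi(D_n)\le2^{-n}$, and define
\[
B_n=\inf_{l\ge n}(S+D_n+\dots+D_l)^{-1}.
\]
This is the infimum of a decreasing sequence of positive elements. We have $B_n\le B_{n+1}\le S^{-1}$. Since $S_{\alpha_n}\le S+D_n$, we also have $B_n\le S_{\alpha_n}^{-1}$, and so $B_n\in\mathcal B$. Lemma~\ref{inverse}(3) gives
\[
\varphi(S^{-1}-B_n)\le\sum_{l\ge n}\psi(D_l)\le2^{1-n}.
\]
As $\varphi$ is faithful on $pNp$, we obtain $R^{[p]}=S^{-1}=\sup_nB_n\in\mathcal B$.
\end{proof}

Let $\mathcal U$ be an ultrafilter on the set $E(M)$, and let
\[
L_{\mathcal U}=\{x\in E(M):\ua x\in\mathcal U\}.
\]
To find an upper bound of $L_{\mathcal U}$, we take the limit along $\mathcal U$ of the possibly unbounded forms $m^{-1}$, and invert it on finitely generated pieces. This is close in spirit to the regular part of a quadratic form~\cite{Sim}, but we only need bounded operators.

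For $x\in L_{\mathcal U}$ and $m\in E(M)$ with $x\le m$, choose a contraction $c_{m,x}\in M$ with $x^{1/2}=m^{1/2}c_{m,x}$. Put $c_{m,x}=0$ if $x\not\le m$. For a nonempty finite set $G\subseteq L_{\mathcal U}$, let $M_G$ be the von Neumann algebra of $G\times G$ matrices over $M$. Form the rows $v_G=(x^{1/2})_{x\in G}$ and $c_{m,G}=(c_{m,x})_{x\in G}$, and put
\[
T_{m,G}=c_{m,G}^*\,c_{m,G}\in M_G,\qquad T_G=\lim_{m\to\mathcal U}T_{m,G}.
\]
The limit is $\sigma$-weak, and it exists because $0\le T_{m,G}\le|G|$. If $G\subseteq G'$, then $T_G$ is the $G\times G$ corner of $T_{G'}$. The set of upper bounds $m$ of $G$ belongs to $\mathcal U$. For these $m$ we have $v_G=m^{1/2}c_{m,G}$. Since $c(c^*c+\varepsilon)^{-1}c^*\le1$ for every bounded operator $c$, they satisfy
\begin{equation}\label{below}
v_G(T_{m,G}+\varepsilon)^{-1}v_G^*\le m\qquad(\varepsilon>0).
\end{equation}

\begin{proposition}\label{bound}
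Let $C\subseteq E(M)$ be convex and Scott closed, and let $Y\subseteq E(M)$. If every finite subset of $Y$ has an upper bound in $C$, then so does $Y$.
\end{proposition}
\begin{proof}
There is an ultrafilter $\mathcal U$ that contains $C$ and all $\ua y$ with $y\in Y$. Then $Y\subseteq L_{\mathcal U}$. With the notation above, put
\[
b_{G,\varepsilon}=v_G(T_G+\varepsilon)^{-1}v_G^*.
\]
The set $\mathcal B=\{B\in M_G:B\ge0,\ v_GBv_G^*\in C\}$ is a convex lower subset of the positive cone, closed under bounded directed suprema. By \eqref{below}, it contains $(T_{m,G}+\varepsilon)^{-1}$ for $\mathcal U$-almost all $m$. So Lemma~\ref{limit} gives $b_{G,\varepsilon}\in C$.

By Lemma~\ref{inverse}(1) and (2), $b_{G,\varepsilon}$ increases as $G$ grows and $\varepsilon$ decreases. Hence these elements have a supremum $b\in C$. For $x\in L_{\mathcal U}$ we have $T_{\{x\}}\le1$, so $b\ge b_{\{x\},\varepsilon}\ge x/(1+\varepsilon)$ for all $\varepsilon>0$. Thus $b\ge x$.
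\end{proof}

\begin{theorem}\label{wf}
$E(M)$ is well-filtered for every von Neumann algebra $M$.
\end{theorem}
\begin{proof}
Let $A$ be a closed $KF$-set of $E(M)$.

\textbf{Claim 1}: $A$ is convex.

For $0\le t\le1$, the set $\{(x,y):tx+(1-t)y\in A\}$ is Scott closed and contains the diagonal of $A$. By Lemma~\ref{diag}, it contains $A\times A$.

\textbf{Claim 2}: $A$ is directed.

Let $C$ be the lower set of those pairs of effects that have a common upper bound in $A$. Let $D\subseteq C$ be directed, and let $Y$ consist of all coordinates of members of $D$. Every finite subset of $Y$ has an upper bound in $A$. By Claim~1 and Proposition~\ref{bound}, so does $Y$, and hence $\sup D\in C$. Thus $C$ is Scott closed, and Lemma~\ref{diag} gives $A\times A\subseteq C$.

Being directed and closed, $A$ equals $\da\sup A$.
\end{proof}

\section{The dcpo of effects may fail to be coherent}

Coherence gives a different dividing line from sobriety. We begin with the algebras for which it holds.

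\begin{proposition}\label{lawson}
If $M$ is the direct sum of an abelian and an atomic von Neumann algebra, then $E(M)$ is compact in the Lawson topology.
\end{proposition}
\begin{proof}
Let $z$ be a central projection with $Mz$ abelian and $M(1-z)$ atomic. The projections $e\le1-z$ with $eMe$ finite-dimensional form a directed set with supremum $1-z$. Let $\mathcal U$ be an ultrafilter on $E(M)$, and keep the notation of Section~5. Let $w_G$ be the join of $\{xz:x\in G\}$ in the lattice $E(Mz)$, and let $e_G\in M_G$ be the diagonal matrix with all diagonal entries equal to $e$. Put
\[
d_{G,\varepsilon,e}=w_G+v_G(T_G+\varepsilon)^{[e_G]}v_G^*.
\]

\textbf{Claim}: $d_{G,\varepsilon,e}\le m$ for $\mathcal U$-almost all $m$.

The algebra $e_GM_Ge_G$ is finite-dimensional, so $e_GT_{m,G}e_G$ converges to $e_GT_Ge_G$ in norm along $\mathcal U$. Hence almost every $m$ is an upper bound of $G$ with $e_G(T_{m,G}+\varepsilon/2)e_G\le e_G(T_G+\varepsilon)e_G$. For such $m$, Lemma~\ref{inverse} gives
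\[
(T_G+\varepsilon)^{[e_G]}\le(T_{m,G}+\varepsilon/2)^{[e_G]}\le(T_{m,G}+\varepsilon/2)^{-1}.
\]
By \eqref{below}, the second summand of $d_{G,\varepsilon,e}$ is below $m$. It lies in $M(1-z)$, so it is below $m(1-z)$. Since $w_G\le mz$, the claim follows.

By Lemma~\ref{inverse}, the effects $d_{G,\varepsilon,e}$ increase as $G$ and $e$ grow and $\varepsilon$ decreases. Let $d$ be their supremum. By the claim, every Scott open neighbourhood of $d$ belongs to $\mathcal U$. For $x\in L_{\mathcal U}$, Lemma~\ref{inverse}(1), applied in $M(1-z)$, gives $d\ge xz+x(1-z)/(1+\varepsilon)$ for all $\varepsilon>0$. So $d\ge x$. Consequently, if $d\notin\ua y$, then $E(M)\setminus\ua y\in\mathcal U$. Thus $\mathcal U$ converges to $d$ in the Lawson topology.
\end{proof}

For the converse we use a known fact \cite[Lemma~2.1]{HU}. If a diffuse von Neumann algebra $N$ has a faithful normal state, then it has one, say $\varphi$, whose \emph{centralizer}
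\[
\{r\in N:\varphi(rx)=\varphi(xr)\text{ for all }x\in N\}
\]
is diffuse.

\begin{proposition}\label{noncoh}
If $M$ is not the direct sum of an abelian and an atomic von Neumann algebra, then there are $x,y\in E(M)$ such that $\ua x\cap\ua y$ is not Scott compact.
\end{proposition}
\begin{proof}
The diffuse summand of $M$ is not abelian. So it contains a nonzero partial isometry $w$ such that $e=w^*w$ and $f=ww^*$ are orthogonal. After multiplying $w$ on the right by a subprojection of $e$, we may assume that $eMe$ has a faithful normal state. Choose such a state $\varphi$ with diffuse centralizer. Every projection of the centralizer splits there into two projections of equal $\varphi$-value. Repeated halving therefore gives a Rademacher sequence in the centralizer, that is, elements $r_n=r_n^*$ with $r_n^2=e$ and $\varphi(r_nr_k)=0$ for $n\ne k$. By Bessel's inequality, $\varphi(ar_n)\to0$ for all $a\in eMe$.

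Put $u_n=wr_n$, and let
\[
x=\tfrac12e,\qquad y=\tfrac12f,\qquad m_n=\tfrac23(e+f)+\tfrac13(u_n+u_n^*).
\]
With respect to the matrix units $e,u_n^*,u_n,f$, the element $m_n$ is $\frac13\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. So $x,y\le m_n\le1$. Define normal positive functionals on $M$ by
\[
\psi_n(b)=\tfrac12\varphi\bigl((e-u_n)^*b(e-u_n)\bigr),\qquad
\psi_\infty(b)=\tfrac12\varphi(ebe+w^*bw).
\]
Then $\psi_n(m_n)=\frac13$, while $\psi_\infty\ge\frac12$ on $\ua x\cap\ua y$. Since $r_n$ is in the centralizer, each $b\in E(M)$ satisfies
\[
\psi_n(b)=\psi_\infty(b)-\mathrm{Re}\,\varphi(ebwr_n)\longrightarrow\psi_\infty(b).
\]
So $n\mapsto\psi_n(b)$ is continuous on the compact space $J_k=\{k,k+1,\dots,\infty\}$. Consider the lower sets
\[
C_k=\{b\in E(M):\psi_n(b)\le\tfrac13\text{ for some }n\in J_k\}.
\]
If $D\subseteq C_k$ is directed, then the sets $\{n\in J_k:\psi_n(d)\le\frac13\}$, for $d\in D$, form a filtered family of nonempty closed sets. A common point $n$ satisfies $\psi_n(\sup D)\le\frac13$. Hence $C_k$ is Scott closed.

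The sets $C_k$ decrease, and $m_k\in C_k\cap\ua x\cap\ua y$. But every $b\in\bigcap_kC_k$ has $\psi_\infty(b)\le\frac13$, so it lies outside $\ua x\cap\ua y$. Therefore $\ua x\cap\ua y$ is not compact.
\end{proof}

\begin{theorem}\label{coh}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is the direct sum of an abelian and an atomic von Neumann algebra;
\item $E(M)$ is compact in the Lawson topology;
\item $E(M)$ is coherent.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{lawson} shows that (1) implies (2), and Proposition~\ref{noncoh} shows that (3) implies (1). Under (2), each set $\ua x\cap\ua y$ is Lawson closed, and hence Scott compact. Jia, Jung and Li~\cite{JJL} proved that a well-filtered dcpo in which all these sets are compact is coherent. So (3) follows from Theorem~\ref{wf}.
\end{proof}

By Theorems~\ref{main} and~\ref{coh}, factors realize all four combinations of sobriety and coherence. The well-filtered dcpo $E(M)$ has both properties in type $\mathrm I_n$ with $n$ finite. It is sober but not coherent in type $\mathrm{II}_1$, and coherent but not sober in type $\mathrm I_\infty$. It has neither property in types $\mathrm{II}_\infty$ and $\mathrm{III}$.

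\section{Meet-continuous $L$-dcpos are well-filtered}

We end with an order-theoretic use of Lemma~\ref{diag}. An \emph{$L$-dcpo} is a dcpo in which every $\da m$ is a complete lattice. A dcpo is \emph{meet-continuous} if $x$ lies in the closure of $\da x\cap\da D$ whenever $D$ is directed and $x\le\sup D$. Xu and Ji~\cite{XJ2} proved that a meet-continuous $L$-dcpo is sober if the Scott topology of its square is the product topology. They also reduced well-filteredness of $L$-dcpos to boundedness of closed $KF$-sets. We show that meet-continuity alone gives well-filteredness.

In an $L$-dcpo, write $x\vee_my$ for the join of $x$ and $y$ in $\da m$. It does not change when $m$ is enlarged. It follows that
\begin{equation}\label{local}
x\vee_ay\le m\quad\text{implies}\quad x\vee_my=x\vee_ay.
\end{equation}
Bounded pairs have meets. If the $L$-dcpo is meet-continuous and $x\le\sup D$ with $D$ directed, then $x=\sup_{d\in D}(x\wedge d)$, because this supremum is an upper bound of $\da x\cap\da D$.

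\begin{theorem}
Every meet-continuous $L$-dcpo $P$ is well-filtered.
\end{theorem}
\begin{proof}
Let $A$ be a closed $KF$-set of $P$.

\textbf{Claim 1}: If $a,b\in A$ are upper bounds of $\{x,y\}$, then $x\vee_ay=x\vee_by$.

Put $z=x\vee_by$. By symmetry, it is enough to refute $x\vee_ay\not\le z$. Assume this, and let $U$ consist of all $(m,n)\in P\times P$ for which there are $x'\le x$ and $y'\le y$ with
\[
x'\vee_ay'\not\le z,\qquad x'\vee_ay'\le m,\qquad x'\vee_by'\le n.
\]
Then $U$ is an upper set that contains $(a,b)$. It contains no pair $(m,m)$, since \eqref{local} would give $x'\vee_ay'=x'\vee_by'\le z$.

Let $(m_j,n_j)_j$ be a directed family whose supremum $(m,n)$ belongs to $U$, with witnesses $x'$ and $y'$. Put $x_j=x'\wedge m_j\wedge n_j$ and $y_j=y'\wedge m_j\wedge n_j$. By meet-continuity, these directed families have suprema $x'$ and $y'$. So $\sup_j(x_j\vee_ay_j)=x'\vee_ay'$, and $x_j\vee_ay_j\not\le z$ for some $j$. By \eqref{local},
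\[
x_j\vee_ay_j=x_j\vee_my_j\le m_j,\qquad x_j\vee_by_j=x_j\vee_ny_j\le n_j.
\]
Hence $(m_j,n_j)\in U$. Thus $U$ is Scott open, and its complement contradicts Lemma~\ref{diag}.

\textbf{Claim 2}: $A$ is directed.

Let $C$ be the lower set of pairs $(x,y)$ that have a common upper bound $a\in A$. By Claim~1, the formula $g(x,y)=x\vee_ay$ defines a monotone map $g\colon C\to A$. If $D\subseteq C$ is directed, then $\sup g(D)\in A$ is above both coordinates of $\sup D$. So $C$ is Scott closed, and $A\times A\subseteq C$ by Lemma~\ref{diag}.

It follows that $A=\da\sup A$.
\end{proof}

\end{document}
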